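\documentclass[12pt]{article}
\usepackage{latexsym,a4wide,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\pr}{\noindent{\bf Proof.}\ }
\newcommand{\ebox}{\hfill $\Box$\medskip}
\newcommand{\ex}{{\rm ex}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Raising the Tur\'an constants for ten-cycles\\ and Berge four-cycles by polarities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest size $\ex(n,C_{10})$ of a graph of order $n$ with no ten-cycle grows like $n^{6/5}$, and the largest size $\ex_3(n,BC_4)$ of a $3$-uniform hypergraph of order $n$ with no Berge four-cycle grows like $n^{3/2}$. Neither leading constant is known. The best lower bounds, $4/5^{6/5}=0.5798\ldots$ by Lazebnik, Ustimenko and Woldar (1999) and $1/(3\sqrt3)=0.19245\ldots$ from a construction of Bollob\'as and Gy\H{o}ri (2008), both come from multiplying one side of the incidence graph of a generalised polygon.

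We show that neither construction is asymptotically optimal. Carrying a method of F\"uredi, Naor and Verstra\"ete over to generalised hexagons with polarity, we obtain $\ex(n,C_{10})>0.5919\,n^{6/5}$ for infinitely many $n$. By a construction that uses several polarities of one plane simultaneously, we prove that $\ex_3(n,BC_4)>0.1969\,n^{3/2}$ for infinitely many $n$ and that $\ex_3(n,BC_4)>0.1927\,n^{3/2}$ for all sufficiently large $n$.

\vskip 3mm
\noindent {\em Keywords:} Tur\'an number; Even cycle; Berge cycle; Generalised hexagon; Finite plane; Polarity.
\end{abstract}

\section{Introduction}

For $k\ge 2$ let $\ex(n,C_{2k})$ be the largest number of edges in a graph on $n$ vertices with no cycle of length $2k$. By the theorem of Bondy and Simonovits \cite{BS} this number is $O(n^{1+1/k})$, and generalised polygons show that the exponent is correct for $k=2,3,5$; see \cite{Be} and the survey \cite{FS}. The leading constant is known only for $k=2$, where it equals $1/2$ by \cite{Br,ERS}. Erd\H{o}s and Simonovits conjectured the value $1/2$ for every $k$.
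\smallskip

The first counterexample was found for $k=5$ by Lazebnik, Ustimenko and Woldar \cite{LUW}. They replaced each vertex on one side of the incidence graph of a generalised hexagon by four copies, which gives
\begin{equation}\label{old1}
\ex(n,C_{10})\ge (1-o(1))\,4(n/5)^{6/5}=(0.5798\ldots-o(1))\,n^{6/5}\ .
\end{equation}
F\"uredi, Naor and Verstra\"ete \cite{FNV} later disproved the conjecture for $k=3$. They doubled some of the vertices in the polarity graph of a generalised quadrangle and reached the constant $0.5338\ldots$ for infinitely many $n$. To our knowledge the constant in (\ref{old1}) has not been improved, even along a subsequence.
\smallskip

The situation is similar for four-cycles in hypergraphs. A {\em Berge four-cycle} consists of distinct vertices $x_1,\ldots,x_4$ and distinct edges $e_1,\ldots,e_4$ with $x_i,x_{i+1}\in e_i$, subscripts being read modulo $4$. Let $\ex_3(n,BC_4)$ be the largest number of edges in a $3$-uniform hypergraph on $n$ vertices containing no such cycle. Ergemlidze, Gy\H{o}ri, Methuku, Salia and Tompkins \cite{E+} bounded it above by $(1+o(1))n^{3/2}/\sqrt{10}$, and this constant has recently been lowered by Salia and Tompkins \cite{ST}. The lower bound recorded in both papers is
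\begin{equation}\label{old2}
\ex_3(n,BC_4)\ge (1-o(1))(n/3)^{3/2}=(0.19245\ldots-o(1))\,n^{3/2}\ .
\end{equation}
It goes back to Bollob\'as and Gy\H{o}ri \cite{BG}: one doubles every line of a projective plane and lets each incident point--line pair give rise to a triple.
\smallskip

We decide whether (\ref{old1}) and (\ref{old2}) are asymptotically sharp, and in both cases the answer is negative. Specifically, we prove that
\[ \limsup_{n\to\infty}\frac{\ex(n,C_{10})}{n^{6/5}}\ \ge\ \frac{5(\sqrt7-2)}{3(\sqrt7-1)^{6/5}}\ >\ 0.5919\ ,\]
\[ \limsup_{n\to\infty}\frac{\ex_3(n,BC_4)}{n^{3/2}}>0.1969 \qquad {\rm and}\qquad \liminf_{n\to\infty}\frac{\ex_3(n,BC_4)}{n^{3/2}}>0.1927\ .\]
These are lower bounds only, and we do not determine the true constant in either problem.
\smallskip

For ten-cycles we use the construction of \cite{FNV}, with a hexagon in place of a quadrangle and with the fourfold vertices of \cite{LUW}. Berge cycles need a different idea. We discard a fixed proportion of the lines in the Bollob\'as--Gy\H{o}ri hypergraph and split the points into parts, each of which is sent to the discarded lines by its own polarity. Each part then receives the self-polar triangles of its polarity as new edges. For a single polarity such triangles form the hypergraph of Lazebnik and Verstra\"ete \cite{LV}. Inserting edges into one side of a thinned incidence graph was used by Ma and Yang \cite{MY} to gain a lower-order term for graphs of girth five.
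\smallskip

Section 2 collects the facts on polarities that we need. Graphs with no ten-cycle are constructed in Section 3. In Section 4 we introduce the hypergraphs and show that they have no Berge four-cycle, and in Section 5 we choose their parameters, first in even and then in odd characteristic. Section 6 comments on what remains open.

\section{Generalised hexagons, planes and their polarities}

A {\em generalised hexagon} of order $q$ is a geometry of points and lines whose incidence graph is $(q+1)$-regular, of diameter $6$ and girth $12$. It has $N=q^5+q^4+\ldots+q+1$ points. A {\em polarity} of a geometry is an involution $\pi$ that exchanges points with lines and preserves incidence, and a point $u$ is {\em absolute} if it lies on $\pi(u)$. We use the following result of Tits, for which we refer to \cite[Chapter 7]{M}: for $q=3^{2m+1}$ the split Cayley hexagon of order $q$ has a polarity, with exactly $q^3+1$ absolute points.
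\smallskip

For such $q$ let $\Gamma=\Gamma(q)$ be the graph on the points of the hexagon in which distinct $u,v$ are adjacent when $u$ lies on $\pi(v)$. Absolute points have degree $q$ and all other points have degree $q+1$. The number of edges of $\Gamma$ is therefore
\begin{equation}\label{size}
e(\Gamma)=\tfrac12\bigl((q+1)N-q^3-1\bigr)=\tfrac12N^{6/5}+O(N)\ .
\end{equation}

Let $u_1u_2\ldots u_r$ be a cycle of $\Gamma$. If $r$ is even, then $u_1,\pi(u_2),u_3,\ldots,\pi(u_r)$ is a cycle of length $r$ in the incidence graph. If $r$ is odd, then $u_1,\pi(u_2),\ldots,u_r,\pi(u_1),u_2,\ldots,\pi(u_r)$ is a cycle of length $2r$ there. Hence, as in \cite{LUW}, even cycles of $\Gamma$ have length at least $12$ and odd cycles have length at least $7$. The possible cycles of length $7$ and $9$ turn out to be harmless.

\begin{lem}\label{tree}
The edges traversed by a closed walk of length $10$ in $\Gamma$ form a tree.
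\end{lem}

\pr These edges form a connected graph. Suppose that it contains a cycle $Z$, necessarily of length $7$ or $9$. List the ten edges of the walk with multiplicities and remove one copy of each edge of $Z$. What remains is a loopless multigraph with one or three edges in which all degrees are even. The only such multigraph, apart from isolated vertices, is a triangle, and $\Gamma$ has no triangles. \ebox

We now turn to planes. Let $F=GF(q)$ for an arbitrary prime power $q$, let $V=F^2\setminus\{0\}$, and equip $F^2$ with the non-degenerate symmetric bilinear form
\[ \ip{u}{v}=u_1v_2+u_2v_1\ .\]
The elements of $V$ will be our {\em points}. The {\em lines} will be the sets $\ell_w=\{v\in V;\ \ip{w}{v}=1\}$ for $w\in V$. These are the affine lines of $F^2$ that miss the origin, each listed exactly once. Thus every line has $q$ points, and two distinct points lie on $\ell_w$ for at most one $w$. For each $\lambda\in F^*$ the correspondence $u\leftrightarrow \ell_{u/\lambda}$ is a polarity of this geometry, because $v\in\ell_{u/\lambda}$ is equivalent to the symmetric condition $\ip{u}{v}=\lambda$.

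\section{Dense graphs with no ten-cycle}

Let $q=3^{2m+1}$ and let $A$ be a set of vertices of $\Gamma=\Gamma(q)$. For $v\in A$ let $X_v$ consist of $v$ and three new vertices, and for $v\notin A$ put $X_v=\{v\}$. Orient the edges of $\Gamma$ so that every edge meeting $A$ has its tail in $A$. We define an undirected graph $\Gamma_A$ on the union of the sets $X_v$ as follows: for each edge with tail $u$ and head $v$, join the single vertex $v$ to all vertices of $X_u$. If $e_A$ edges of $\Gamma$ meet $A$, then $\Gamma_A$ has $N+3|A|$ vertices and $e(\Gamma)+3e_A$ edges.

\begin{lem}\label{noten}
The graph $\Gamma_A$ has no cycle of length $10$.
\end{lem}

\pr Suppose that $C$ is such a cycle. Collapsing each $X_v$ to $v$ maps $C$ to a closed walk of length $10$ in $\Gamma$. By Lemma \ref{tree} the edges of this walk form a tree $T$.
\smallskip

Consider an edge of $T$ with tail $u$ and head $v$. Deleting it splits $T$ into two components, and accordingly splits the vertices of $C$ into two non-empty sets, the side of $u$ and the side of $v$. At least two edges of $C$ run between the sides. Each of them joins $X_u$ to $X_v$ and so, by construction, is incident with the vertex $v$. They are therefore precisely the two edges of $C$ at $v$. The path $C-v$ then starts in $X_u$ and never changes sides, so that $v$ is the only vertex on its side. In particular, $v$ is a leaf of $T$.
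\smallskip

Since the head of every edge of $T$ is a leaf, $T$ is a star whose edges have a common tail $u$. Every edge of $C$ thus has an end in $X_u$, and the length of $C$ is at most $2|X_u|\le 8$, a contradiction. \ebox

\begin{thm}\label{main1}
Let $q=3^{2m+1}$ and $N=(q^6-1)/(q-1)$. For every integer $a=\alpha N$ with $0\le \alpha\le 1$ there is a graph of order $N+3a$ with no ten-cycle and with at least $\frac12(1+6\alpha-3\alpha^2)\bigl((q+1)N-q^3-1\bigr)$ edges.
\end{thm}

\pr A uniformly random set $A$ of $a$ vertices misses a given edge with probability $(N-a)(N-a-1)/(N(N-1))\le(1-\alpha)^2$. Some choice of $A$ therefore has $e_A\ge(2\alpha-\alpha^2)e(\Gamma)$. The claim follows from (\ref{size}) and Lemma \ref{noten}. \ebox

In terms of the order $n=(1+3\alpha)N$, the bound in Theorem \ref{main1} is
\[ \frac{1+6\alpha-3\alpha^2}{2(1+3\alpha)^{6/5}}\,n^{6/5}+O(n)\ .\]
The coefficient is largest when $3\alpha^2+4\alpha=1$, that is, for $\alpha=(\sqrt7-2)/3$. At this value $1+3\alpha=\sqrt7-1$ and $1+6\alpha-3\alpha^2=10(\sqrt7-2)/3$. Rounding $\alpha N$ to an integer affects only the error term, and we arrive at:

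\begin{cor}\label{cor1}
For an infinite sequence of values of $n$,
\[ \ex(n,C_{10})\ \ge\ \frac{5(\sqrt7-2)}{3(\sqrt7-1)^{6/5}}\,n^{6/5}-O(n)\ ,\]
where the coefficient equals $0.59193\ldots$ \hfill $\Box$
\end{cor}

\section{The hypergraph arising from several polarities}

We return to the points $V$ and the lines $\ell_w$ over an arbitrary field $F=GF(q)$. Let $\Lambda$ be a subgroup of $F^*$, and call a set $W\subset V$ {\em admissible} if the sets $\lambda W$, $\lambda\in\Lambda$, are pairwise disjoint. For admissible $W$ we define a $3$-uniform hypergraph ${\cal H}(W)$. Its vertices are the points in $V$, together with two {\em line vertices} $a_w,b_w$ for each $w\in V\setminus W$. Its edges are of two kinds:
\begin{itemize}
\item {\em line edges} $\{a_w,b_w,v\}$, where $w\in V\setminus W$ and $v\in\ell_w$;
\item {\em triangles} $\{u,v,z\}$, where for some $\lambda\in\Lambda$ the distinct points $u,v,z$ lie in $\lambda W$ and satisfy $\ip{u}{v}=\ip{u}{z}=\ip{v}{z}=\lambda$.
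\end{itemize}
If $t(W)$ denotes the number of triangles, then ${\cal H}(W)$ has
\begin{equation}\label{count}
q^2-1+2\,|V\setminus W|\ \ {\rm vertices}\qquad {\rm and}\qquad q\,|V\setminus W|+t(W)\ \ {\rm edges.}
\end{equation}

\begin{lem}\label{nofour}
For every admissible set $W$ the hypergraph ${\cal H}(W)$ has no Berge four-cycle.
\end{lem}

\pr Call two distinct points {\em partners} if they lie in a common edge, which must be a triangle. A point $z$ that has partners belongs to exactly one set $\lambda W$. All its partners lie in $\lambda W$ and on the line $\ell_{z/\lambda}$, where $z/\lambda\in W$. Since two points lie on at most one line, this has two consequences.
\begin{itemize}
\item[(a)] Two distinct points with a common partner do not both lie on a line $\ell_w$ with $w\notin W$. This applies in particular to two partners, as the third point of their triangle is a partner of both.
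\item[(b)] Two distinct points have at most one common partner. Indeed, common partners $z,z'$ belong to the same set $\lambda W$ as the two points, so $z/\lambda=z'/\lambda$.
\end{itemize}

Suppose that $x_1,\ldots,x_4$ and $e_1,\ldots,e_4$ form a Berge four-cycle. Two consecutive line vertices on it must be $a_w$ and $b_w$ for the same $w$. There are thus no three consecutive line vertices, and up to rotation we have four possibilities.
\smallskip

1) All four vertices are points. Then $x_2$ and $x_4$ are common partners of $x_1$ and $x_3$, contrary to (b).

2) The only line vertex is $x_1\in\{a_w,b_w\}$. Then $x_2,x_4\in\ell_w$ have the common partner $x_3$, contrary to (a).

3) The line vertices are $x_1$ and $x_2$, so that $\{x_1,x_2\}=\{a_w,b_w\}$. Then $x_3,x_4\in\ell_w$ are partners, again contrary to (a).

4) The line vertices are $x_1\in\{a_w,b_w\}$ and $x_3\in\{a_{w'},b_{w'}\}$. Then $x_2,x_4\in\ell_w\cap\ell_{w'}$ and hence $w=w'$. But now $e_1=\{a_w,b_w,x_2\}=e_2$, whereas the edges of the cycle are distinct. \ebox

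For $W=\emptyset$ we recover (\ref{old2}). If $W$ contains a proportion $\eta$ of $V$, the line edges alone contribute the constant
\[ \frac{1-\eta}{(3-2\eta)^{3/2}}=\frac{1}{3\sqrt3}\Bigl(1-\frac{\eta^2}{6}+O(\eta^3)\Bigr)\ .\]
Discarding lines therefore costs nothing to first order. It remains to find admissible sets with enough triangles to outweigh the second-order loss.

\section{Dense hypergraphs with no Berge four-cycle}

We begin in characteristic $2$. Here $\ip{u}{u}=0$ for all $u$, so that $\ip{u}{v}=\lambda$ implies $\ip{u}{u+v}=\ip{v}{u+v}=\lambda$. We thus look for an admissible set that is close to being closed under addition.
\smallskip

Let $q=16^m$ and let $K=GF(16)\subset F$. The group $K^*$ is the direct product of $GF(4)^*$ and a subgroup $\Lambda$ of order $5$. Fix a basis of $F^2$ as a vector space of dimension $2m$ over $K$, and let $W_0$ be the set of all $u\in V$ whose first non-zero coordinate in this basis lies in $GF(4)^*$. The five sets $\lambda W_0$, $\lambda\in\Lambda$, partition $V$. Consequently $\mu W_0$ is an admissible set of size $(q^2-1)/5$ for every $\mu\in F^*$.

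\begin{lem}\label{schur}
The number of ordered triples $(u,v,z)$ of elements of $W_0$ with $u+v+z=0$ is $\frac{13}{425}q^4+O(q^2)$.
\end{lem}

\pr Consider the first coordinate in which $u,v,z$ are not all zero. Suppose that it is followed by $i$ further coordinates, and put $s=16^i$. The three entries in this coordinate lie in $GF(4)$ and add up to zero. If none of them vanishes, they are the three elements of $GF(4)^*$ in one of $6$ orders, and the remaining coordinates can be chosen in $s^2$ ways.
\smallskip

Otherwise one entry is zero and the other two are equal, which can happen in $9$ ways. The vector with the zero entry can be completed to an element of $W_0$ in $(s-1)/5$ ways. A second vector can be completed in $s$ ways, and the third is then determined. The total is
\[ \sum_{i=0}^{2m-1}\Bigl(6\cdot 16^{2i}+\frac95\,16^i(16^i-1)\Bigr)=\frac{39}{5}\cdot\frac{q^4}{255}+O(q^2)\ ,\]
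as claimed. \ebox

\begin{thm}\label{main2}
For $q=16^m$ there is a $3$-uniform hypergraph of order $\frac{13}{5}(q^2-1)$ with no Berge four-cycle and with at least $\frac{421}{510}q^3-O(q^2)$ edges.
\end{thm}

\pr At most $q^3$ of the triples in Lemma \ref{schur} have $\ip{u}{v}=0$. Take any other triple and any $\lambda\in\Lambda$. Since squaring permutes $F^*$, there is exactly one $\mu\in F^*$ with $\ip{\lambda\mu u}{\lambda\mu v}=\lambda$. For this $\mu$ the set $\{\lambda\mu u,\lambda\mu v,\lambda\mu z\}$ is a triangle of ${\cal H}(\mu W_0)$. A triangle of ${\cal H}(\mu W_0)$ determines $\lambda$, and so arises in this way from at most six ordered triples. It follows that
\[ \sum_{\mu\in F^*}t(\mu W_0)\ \ge\ \frac56\cdot\frac{13}{425}\,q^4-O(q^3)\ ,\]
and hence $t(\mu W_0)\ge\frac{13}{510}q^3-O(q^2)$ for some $\mu$. As $|V\setminus \mu W_0|=\frac45(q^2-1)$ and $\frac45+\frac{13}{510}=\frac{421}{510}$, the result follows from (\ref{count}) and Lemma \ref{nofour}. \ebox

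Powers of $16$ are too sparse to give a bound for every $n$, and so we pass to prime fields. For the rest of this section let $q\equiv 1\pmod 6$ be a prime, let $\Lambda$ be the subgroup of $F^*$ of order $3$, and let $\chi$ be the quadratic character of $F$. Note that $\chi=1$ on $\Lambda$. If $S\subset F^*$ contains exactly one element of each coset of $\Lambda$, then
\[ W_S=\{u\in V;\ \ip{u}{u}\in S\} \]
is admissible, because $\ip{u}{u}\in\lambda^2S$ for $u\in\lambda W_S$ and squaring permutes $\Lambda$. The form $\ip{u}{u}=2u_1u_2$ takes each non-zero value $q-1$ times, so $|W_S|=(q-1)^2/3$. Dividing the triangles in $\lambda W_S$ by $\lambda$ and writing $c=\lambda^{-1}$, we get
\begin{equation}\label{tc}
t(W_S)=\frac16\sum_{c\in\Lambda}t_c\ ,
\end{equation}
where $t_c$ counts the ordered triples of distinct points of $W_S$ with all three mutual products equal to $c$.
\smallskip

To describe these triples, fix $c\in\Lambda$ and let $x,y\in F^*$ with $xy\ne c^2$. We first count the pairs $(u,v)$ with $\ip{u}{u}=x$, $\ip{v}{v}=y$ and $\ip{u}{v}=c$. There are $q-1$ choices for $u$. Given $u$, the conditions on $v$ say that $u_1v_2$ and $u_2v_1$ have sum $c$ and product $xy/4$. The number of pairs is therefore
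\begin{equation}\label{pairs}
(q-1)\bigl(1+\chi(c^2-xy)\bigr)\ .
\end{equation}
For each such pair, the vector $w=c\bigl((y-c)u+(x-c)v\bigr)/(xy-c^2)$ satisfies $\ip{w}{u}=\ip{w}{v}=c$. From now on we write $z$ for the scalar $\ip{w}{w}$, which depends only on $x$ and $y$:
\begin{equation}\label{z}
z=\frac{c^2(x+y-2c)}{xy-c^2}\ ,\qquad z-c=\frac{c(x-c)(y-c)}{c^2-xy}\ .
\end{equation}

Call a pair $(x,y)\in F^2$ {\em generic} if $xy\ne c^2$ and $x,y,z$ lie in three distinct cosets of $\Lambda$ in $F^*$, none of them equal to $\Lambda$. For fixed $x\ne c$ the map $y\mapsto z$ is fractional linear with determinant $-c^2(x-c)^2\neq 0$, and so it is injective. The same holds with $x$ and $y$ exchanged. Hence all but $O(q)$ pairs are generic. For a generic pair the points $u,v,w$ are distinct, and (\ref{z}) gives
\begin{equation}\label{prod}
\chi(c^2-xy)=\chi(x-c)\chi(y-c)\chi(z-c)\ .
\end{equation}
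By (\ref{pairs}), the three characters on the right must have product $1$ on a triangle. This is the constraint behind the triangle-free graphs of Parsons \cite{Pa}. We will use it in the opposite direction, to make triangles more frequent.
\smallskip

For $x\in F^*\setminus\Lambda$ let $\varepsilon(x)\in\{\pm1\}^\Lambda$ be the vector with entries $\varepsilon_a(x)=\chi(x-a)$, $a\in\Lambda$. The distribution of these vectors is controlled by Weil's bound \cite[Theorem 5.41]{LN}: if $f\in F[Y]$ is not a constant multiple of a square, then $|\sum_{y\in F}\chi(f(y))|\le(\deg f-1)\sqrt q$.

\begin{lem}\label{equi}
For each $c\in\Lambda$, the triple $(\varepsilon(x),\varepsilon(y),\varepsilon(z))$ takes each of its $2^9$ possible values on $2^{-9}q^2+O(q^{3/2})$ generic pairs $(x,y)$.
\end{lem}

\pr Expanding the indicator function of a sign pattern, we see that it is enough to prove
\[ \sum_{(x,y)\ {\rm generic}}\chi\Bigl(\prod_{a\in I}(x-a)\prod_{a\in J}(y-a)\prod_{a\in L}(z-a)\Bigr)=O(q^{3/2}) \]
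for subsets $I,J,L$ of $\Lambda$ that are not all empty. By (\ref{z}) we have $z-a=g_a(y)/(xy-c^2)$, where $g_a(Y)=(c^2-ax)Y+c^2(x-2c+a)$. Up to an error of $O(q)$, the sum therefore equals
\[ \sum_{x\in F}\chi\Bigl(\prod_{a\in I}(x-a)\Bigr)\sum_{y\in F}\chi(f_x(y))\ ,\qquad f_x(Y)=(xY-c^2)^{|L|}\prod_{a\in J}(Y-a)\prod_{a\in L}g_a(Y)\ .\]
If $J=L=\emptyset$, we apply Weil's bound to the sum over $x$. Otherwise we show that $f_x$ has a simple root for all but a bounded number of $x$, and Weil's bound for the inner sum completes the proof. We may assume that $x\notin\Lambda\cup\{0\}$, so that all factors of $f_x$ have degree one.
\smallskip

If $L=\emptyset$, any element of $J$ is a simple root. If $L=\{c\}$, then $g_c(Y)=-c(x-c)(Y-c)$, and $c^2/x\notin\Lambda$ is a simple root. Finally, let $L$ contain some $a\ne c$. The root of $g_a$ is $y_a=c^2(x-2c+a)/(ax-c^2)$. It is the preimage of $a$ under the invertible fractional linear map $y\mapsto z$, so it differs from the pole $c^2/x$ and from the roots of the other $g_{a'}$. As a function of $x$, the root $y_a$ is fractional linear with determinant $-c^2(a-c)^2\ne0$. It thus lies in $\Lambda$ for at most three values of $x$, and for all other values it is a simple root of $f_x$. \ebox

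\begin{thm}\label{main3}
For every prime $q\equiv1\pmod 6$ there is a $3$-uniform hypergraph of order $\frac73q^2+O(q)$ with no Berge four-cycle and with at least $\bigl(\frac{37}{54}+\frac1{512}\bigr)q^3-O(q^{5/2})$ edges.
\end{thm}

\pr We form $S$ at random, treating the cosets of $\Lambda$ independently. From each coset we choose uniformly among the elements $s$ with $\chi(s-1)=1$ or, if there are none, uniformly among all three elements.
\smallskip

Let $x\in F^*\setminus\Lambda$. Since $\chi(x/a-1)=\varepsilon_a(x)$ for $a\in\Lambda$, the probability that $x\in S$ is a function $p(\varepsilon(x))$ of the sign vector alone. Writing the entry $\varepsilon_1$ first, its non-zero values are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\varepsilon$ & $(+,-,-)$ & $(+,+,-)$ & $(+,-,+)$ & $(+,+,+)$ & $(-,-,-)$ \\
\hline
$p(\varepsilon)$ & $1$ & $1/2$ & $1/2$ & $1/3$ & $1/3$ \\
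\hline
\end{tabular}
\end{center}
The mean of $p(\varepsilon)$ over the eight sign vectors is $1/3$. The mean $\beta_c$ of $\varepsilon_c\,p(\varepsilon)$ is $1/4$ for $c=1$ and $-1/8$ for the other two elements $c\in\Lambda$.
\smallskip

For a generic pair the events $x\in S$, $y\in S$ and $z\in S$ concern different cosets and are independent. By (\ref{pairs}), (\ref{prod}) and Lemma \ref{equi}, the expected value of $t_c$ is at least
\begin{align*}
&(q-1)\sum_{(x,y)\ {\rm generic}}\bigl(1+\varepsilon_c(x)\varepsilon_c(y)\varepsilon_c(z)\bigr)\,p(\varepsilon(x))\,p(\varepsilon(y))\,p(\varepsilon(z))\\
&\qquad=\Bigl(\frac1{27}+\beta_c^3\Bigr)q^3+O(q^{5/2})\ .
\end{align*}
We have $\sum_c\beta_c^3=\frac1{64}-\frac2{512}=\frac3{256}$, so by (\ref{tc}) some choice of $S$ gives
\[ t(W_S)\ \ge\ \Bigl(\frac1{54}+\frac1{512}\Bigr)q^3-O(q^{5/2})\ .\]
Since $|V\setminus W_S|=\frac23q^2+O(q)$, the theorem follows from (\ref{count}) and Lemma \ref{nofour}. \ebox

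By the prime number theorem for arithmetic progressions, the ratio of consecutive primes congruent to $1$ modulo $6$ tends to $1$. After adding $o(n)$ isolated vertices, the hypergraphs of Theorem \ref{main3} are therefore available for every large order $n$. Expressing the bounds of Theorems \ref{main2} and \ref{main3} in terms of the order yields:

\begin{cor}\label{cor2}
The Tur\'an number of the Berge four-cycle satisfies
\[ \limsup_{n\to\infty}\frac{\ex_3(n,BC_4)}{n^{3/2}}\ \ge\ \frac{421}{510}\Bigl(\frac5{13}\Bigr)^{3/2}=0.19690\ldots\ ,\]
\[ \liminf_{n\to\infty}\frac{\ex_3(n,BC_4)}{n^{3/2}}\ \ge\ \Bigl(\frac{37}{54}+\frac1{512}\Bigr)\Bigl(\frac37\Bigr)^{3/2}=0.19278\ldots\ .\]
Both numbers exceed $1/(3\sqrt3)$. \hfill $\Box$
\end{cor}

\section{Remarks}

By Corollary \ref{cor2}, the Bollob\'as--Gy\H{o}ri hypergraph misses the maximum for Berge four-cycles by a constant factor at every large order. Our conclusion for ten-cycles is weaker. Corollary \ref{cor1} shows that $\ex(n,C_{10})$ is not asymptotic to $4(n/5)^{6/5}$, but it does not improve the limit inferior. The obstacle is that the split Cayley hexagon of order $q$ has a polarity only when $q$ is an odd power of $3$; see \cite{M}. The bound of \cite{FNV} for six-cycles has the same limitation, with odd powers of $2$.
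\smallskip

We do not claim that the admissible sets in Section 5 are best possible. Lemma \ref{nofour} holds for every finite field, every subgroup $\Lambda$ and every admissible $W$, so admissible sets of the same size with more triangles would immediately improve Corollary \ref{cor2}. In both problems a gap remains between the lower and upper bounds, and we do not know whether $\ex(n,C_{10})/n^{6/5}$ and $\ex_3(n,BC_4)/n^{3/2}$ converge.

\end{document}
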